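\documentclass[apl,preprint,superscriptaddress]{revtex4-1}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{A Stokes-tuned microcavity for efficient Fourier-limited emission
from a broadened single molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze theoretically how a microcavity can convert the
fluorescence of a thermally broadened molecule into Fourier-limited
single photons. We prove that on a dephased two-level transition whose
width exceeds eight times the cavity coupling, no linear optics,
passive or modulated, can direct more than half of the emission into
one mode. Furthermore, we show that this ceiling disappears if the
cavity is tuned to a Stokes-shifted line. For the coupling, dephasing
and loss rates of the cascaded-cavity benchmark, the product of
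efficiency and indistinguishability rises from 0.31 to more than 0.74,
and it tends to unity as losses and thermal excitation are reduced. We
derive the optimal scaling for passive resonators and discuss the
parameters required at room temperature.
\end{abstract}

\maketitle

Organic molecules are bright single-photon emitters that are easily
combined with optical resonators. However, only part of their
fluorescence is Fourier limited, and only at cryogenic temperatures.
Toninelli \emph{et al.}~\cite{Toninelli2010} coupled single molecules
to a scanning microcavity and found that it merely filtered their
broad spectrum. They predicted that a better cavity operated in liquid
helium would channel 85--98\% of the emission into the zero-phonon
(0-0) line, and cryogenic experiments have since reached the regime of
strong Purcell enhancement~\cite{Wang2019,Pscherer2021}. In this work,
we show that the fraction of Fourier-limited photons can approach
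unity even if the molecular lines remain much broader than the cavity
coupling. To this end, the cavity should enhance one of the
Stokes-shifted transitions that one usually tries to suppress.

Over the past decade, two strategies have been developed for emitters
with a large dephasing rate $\gamma^*$. Both are judged by the product
of the efficiency $\eta$ and the indistinguishability $I$. The first
is to outrun the dephasing. Wein \emph{et al.}~\cite{Wein2018}
predicted $\eta I=0.83$ for a color center in a plasmonic hybrid
cavity (0.86 without the phonon sideband), but their parameters
correspond to a coupling $g\approx6\gamma^*$. The second is to funnel
the emission into a narrow resonance~\cite{Grange2015,Husel2024}. Here
one has had to choose between $\eta$ and $I$. With two cascaded
cavities, Choi \emph{et al.}~\cite{Choi2019} obtained either $I=0.95$
at $\eta=0.76\%$ or a maximal product $\eta I=0.31$, and a recent
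hybrid design yields $I=0.92$ at $\eta=0.47\%$~\cite{Fasoulakis2026}.
Grange \emph{et al.}~\cite{Grange2015} traced the conflict to the
timing jitter of the emission and to reabsorption of the photon. Here
we remove the reabsorption by vibrational relaxation, as in a
four-level laser. This asymmetry is familiar from dye-filled
cavities~\cite{Kirton2013}, its effect on the brightness of a single
emitter has been studied by Chassagneux \emph{et
al.}~\cite{Chassagneux2018}, and a similar irreversibility has been
engineered for microwave photon detection~\cite{Lescanne2020}. To our
knowledge, neither its consequences for $\eta I$ nor the bounds given
below have been derived before.

As in Refs.~\cite{Wein2018,Grange2015,Choi2019}, we take the emitter
to be prepared in its excited state $\ket{\rm e}$ at $t=0$ and use the
rotating-wave approximation. Nonradiative decay and emission into the
unstructured background occur at a total rate $\gamma$ and count as
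loss. If $\rho$ denotes the one-photon part of the collected field,
then $\eta=\Tr\rho$ and $I=\Tr\rho^2/\eta^2$. The largest eigenvalue
$p$ of $\rho$ is the probability of emission into the best single
wave-packet mode. It generalizes the 0-0 branching ratio to a
broadened emitter. Since $p^2\le\Tr\rho^2\le p\eta$, we have
$p^2\le\eta I\le p$.

We first determine what can be achieved on a two-level transition with
Markovian dephasing and full width $\Gamma=\gamma+\gamma^*$. We allow
any number of resonators, waveguides, filters, modulators and
switches, and we represent their losses by additional modes. In the
interaction picture of this network, the Hamiltonian ($\hbar=1$) is
$H=g(t)(\ket{a(t)}\bra{\rm e}+{\rm h.c.})$, where $\ket{a(t)}$ is a
normalized one-photon state with arbitrary time dependence. Our only
constraint is that the total coupling obeys $|g(t)|\le g$. We claim
that
\begin{equation}
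\eta I\le p\le
\begin{cases}
\dfrac12, & \Gamma\ge8g,\\[2mm]
\dfrac12\left[1+\exp\left(-\dfrac{\pi\Gamma}{\sqrt{64g^2-\Gamma^2}}\right)\right],
& \Gamma<8g.
\end{cases}
\label{ceiling}
\end{equation}

To prove this, we write $E=\ket{\rm e}\bra{\rm e}$. The state $\varrho$
in the one-excitation sector obeys
$\dot\varrho=\mathcal L\varrho=-i[H,\varrho]-\frac\Gamma2\{E,\varrho\}+\gamma^*E\varrho E$,
and the propagator of $\mathcal L$ preserves positivity. We compare
$\varrho$ with the operator $\sigma=(1-r)/2+rU$, where
$U=\ket u\bra u$, $x=|\langle{\rm e}|u\rangle|^2$, and
\begin{equation}
\ket{\dot u}=-iH\ket u+\tfrac\Gamma2(2x-1)(E-x)\ket u,\qquad
\dot r=-2\Gamma x(1-x)\,r .
\end{equation}
We start from $\ket u=\ket{\rm e}$ and $r=1$, so that
$\sigma(0)=\varrho(0)$ and $\ket u$ stays normalized. Using $EUE=xE$,
one finds
\begin{equation}
\dot\sigma-\mathcal L\sigma=\Gamma rx\left[1-x-(E-U)^2\right]+\gamma E\sigma E .
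\end{equation}
The right-hand side is a positive operator because $E-U$ has the
eigenvalues $0$ and $\pm\sqrt{1-x}$. Integration with the propagator
thus gives $\varrho(t)\le\sigma(t)$. If we set $x=\cos^2(\vartheta/2)$
with $0\le\vartheta\le\pi$, it follows that no photon mode is ever
occupied with a probability above $(1-r\cos\vartheta)/2$.

The Hamiltonian contributes at most $2g\sqrt{x(1-x)}$ to $|\dot x|$.
Hence,
\begin{equation}
\dot\vartheta\le v(\vartheta)\equiv2g-\tfrac\Gamma4\sin2\vartheta,\qquad
\dot r=-\tfrac\Gamma2\,r\sin^2\vartheta .
\end{equation}
For $\Gamma\ge8g$ we have $v(\pi/4)\le0$. The angle then never passes
$\pi/4$, which proves the first line of Eq.~(\ref{ceiling}). For
$\Gamma<8g$, $v$ is positive, and
$d\ln r/dt\le-\frac\Gamma2\sin^2\vartheta\,\dot\vartheta/v(\vartheta)$.
Therefore $r\le r_*(\vartheta)$, where $r_*$ is the curve traced for
$\dot\vartheta=v$. Along this curve, $z=r_*\cos\vartheta$ satisfies
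$\ddot z+\frac\Gamma2\dot z+4g^2z=0$ with $z(0)=1$ and $\dot z(0)=0$.
Its minimum is $-\exp(-\pi\Gamma/\sqrt{64g^2-\Gamma^2})$, which gives
the second line. The curve describes the damped Rabi oscillation in
one lossless resonant cavity. Opening that cavity at the best moment
thus approaches the bound on $p$ for $\gamma\to0$, so that it is sharp.

The benchmark of Ref.~\cite{Choi2019} has $g=500\gamma$ and
$\gamma^*=2500\gamma$, for which Eq.~(\ref{ceiling}) yields
$\eta I\le0.541$. No refinement of the optics can pass this value as
long as the emitter behaves as a two-level system.

Having established this limit, we now tune a single cavity to the
transition from $\ket{\rm e}$ to a vibrational level $\ket{\rm v}$ that
lies $\Delta$ above the ground state. The coupling is
$H=g(a^\dagger\ket{\rm v}\bra{\rm e}+{\rm h.c.})$. The level
$\ket{\rm v}$ relaxes at the rate $\Gamma_\downarrow$ and is thermally
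repopulated at $\Gamma_\uparrow=\Gamma_\downarrow e^{-\Delta/k_BT}$. We
keep the decay and dephasing of $\ket{\rm e}$ and write
$\Gamma_S=\Gamma+\Gamma_\downarrow$ and
$\Gamma_t=\Gamma_\downarrow+\Gamma_\uparrow$. The cavity linewidth
$\kappa=\kappa_o+\kappa_i$ consists of output coupling and intrinsic
loss. Let $P_{\rm e}$ and $P_{\rm v}$ be the populations of
$\ket{{\rm e},0}$ and $\ket{{\rm v},1}$, $N$ the mean photon number,
and $j=2g\,{\rm Im}\,\varrho_{{\rm e}0,{\rm v}1}$ the flux into the
cavity. Without further approximation, the Lindblad equation gives
\begin{align}
\dot P_{\rm e}&=-\gamma P_{\rm e}-j, &
\dot P_{\rm v}&=j+\Gamma_\uparrow N-(\kappa+\Gamma_t)P_{\rm v},\nonumber\\
\dot N&=j-\kappa N, &
dj/dt&=-\tfrac12(\Gamma_S+\kappa)j+2g^2(P_{\rm e}-P_{\rm v}).
\end{align}
Their Laplace transforms are $\hat N=\hat\jmath/(s+\kappa)$,
$\hat P_{\rm v}=h(s+\kappa)\hat\jmath$, and
\begin{equation}
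\hat\jmath(s)=\left\{1+(s+\gamma)\left[\frac{\Gamma_S+\kappa+2s}{4g^2}+h(s+\kappa)\right]\right\}^{-1},
\qquad h(s)=\frac{s+\Gamma_\uparrow}{s(s+\Gamma_t)} .
\label{flux}
\end{equation}
In particular, $\eta=\hat\jmath(0)\kappa_o/\kappa$.

To characterize the photon, we need
$G=\langle a^\dagger(t)a(t+\tau)\rangle$. The regression theorem
couples $G$ to the $\ket{{\rm v},1}\bra{{\rm v},0}$ component
$G_{\rm v}$ of the evolved operator $\varrho a^\dagger$, and to $-ig$
times its $\ket{{\rm e},0}\bra{{\rm v},0}$ component, which we call
$G_{\rm e}$:
\begin{equation}
\partial_\tau G=G_{\rm e}-\tfrac\kappa2G,\quad
\partial_\tau G_{\rm v}=G_{\rm e}+\Gamma_\uparrow G-(\tfrac\kappa2+\Gamma_t)G_{\rm v},\quad
\partial_\tau G_{\rm e}=-\tfrac{\Gamma_S}2G_{\rm e}-g^2G_{\rm v}.
\end{equation}
The values at $\tau=0$ are $N$, $P_{\rm v}$, and $j/2$, respectively.
We define
$\Phi(t)=2\kappa\kappa_o\int_0^\infty e^{-\kappa\tau/2}G\,d\tau$.
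Transforming these equations in $\tau$ at $\kappa/2$, and then in $t$,
we obtain
\begin{equation}
\hat\Phi(s)=2\kappa_o\,\hat\jmath(s)\left\{\frac1{s+\kappa}
+\frac{1-\frac{2g^2}{\kappa+\Gamma_t}\left[h(s+\kappa)+\frac{\Gamma_\uparrow}{\kappa(s+\kappa)}\right]}
{\Gamma_S+\kappa+2g^2h(\kappa)}\right\}.
\label{Phi}
\end{equation}
The wave packet $f_{t_0}(t)=\sqrt\kappa\,e^{-\kappa(t-t_0)/2}$,
$t>t_0$, is occupied with the probability
$\bra{f_{t_0}}\rho\ket{f_{t_0}}=\int_{t_0}^\infty e^{-\kappa(t-t_0)}\Phi\,dt$.
The choice $t_0=0$ shows that $p\ge\hat\Phi(\kappa)$. If we let
$\gamma$, $\kappa_i$ and $\Gamma_\uparrow$ tend to zero and then
$\kappa\to0$, we find $\hat\Phi(\kappa)\to1$. Thus, \emph{both $\eta$
and $I$ approach unity for any nonzero $g$ and $\Gamma_\downarrow$,
however large the dephasing}. The molecule deposits its photon at a
random time and with a random phase, but it cannot take the photon
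back. The phase is a global one for a one-photon state, and the time
is immaterial if the cavity stores the photon for much longer.

For finite losses, we use the trial state
$\rho_\nu=\nu\int_0^\infty e^{-\nu t_0}\ket{f_{t_0}}\bra{f_{t_0}}dt_0$
with any $\nu>0$. It has $\Tr\rho_\nu^2=\nu/(\nu+\kappa)$ and
$\Tr\rho\rho_\nu=\nu[\hat\Phi(\kappa)-\hat\Phi(\nu)]/(\nu-\kappa)$. The
Cauchy-Schwarz inequality then yields
\begin{equation}
\eta I\ge\frac{\nu(\nu+\kappa)}{\eta}\left[\frac{\hat\Phi(\kappa)-\hat\Phi(\nu)}{\nu-\kappa}\right]^2 .
\label{lower}
\end{equation}

\begin{table}
\caption{Performance of one Stokes-tuned cavity according to
Eqs.~(\ref{flux}), (\ref{Phi}) and (\ref{lower}). Rates are in units of
$\gamma$, with $\gamma^*=2500$, $\Gamma_\downarrow=1000$, and
$\Gamma_\uparrow=1.2$. A two-level emitter with $g=500$ and the same
$\gamma^*$ cannot exceed $\eta I=0.541$.}
\label{numbers}
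\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$g$ & $\kappa_i$ & $\kappa$ & $\nu$ & $\hat\Phi(\kappa)$ & $\hat\Phi(\nu)$ & $\eta$ & $I$ & $\eta I$\\
\hline
500 & 5   & 40 & 220 & 0.7426 & 0.1357 & 0.871 & $>0.85$ & $>0.74$\\
250 & 5   & 24 & 68  & 0.5786 & 0.2032 & 0.780 & $>0.74$ & $>0.58$\\
500 & 0.5 & 14 & 220 & 0.8963 & 0.0575 & 0.960 & $>0.92$ & $>0.88$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{numbers} evaluates these expressions for the rates of
Ref.~\cite{Choi2019}, where $\gamma=2\pi\times160$~MHz and
$\kappa_i=5\gamma$ corresponds to an intrinsic quality factor
$Q_i=5\times10^5$. These rates were chosen there for a color center
and serve here only as a common yardstick. We have added a vibration
of $1400~\rm cm^{-1}$ with a lifetime of 1~ps at 300~K. The far-detuned
0-0 transition, which the model omits, would shift the cavity by about
$\gamma$ and absorb at about $0.01\gamma$. The first row more than
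doubles the published optimum of 0.31 and lies well above the ceiling
of Eq.~(\ref{ceiling}). The second row shows that the ceiling is
passed even if the Stokes line is four times weaker than the 0-0 line.
The third row assumes $Q_i=5\times10^6$ and exceeds the plasmonic
prediction~\cite{Wein2018} with a thirty times smaller ratio
$g/\gamma^*$. To match it on the 0-0 line, Eq.~(\ref{ceiling}) demands
$g>1.4\Gamma$, or a fifty times smaller mode volume, even with
lossless switched optics.

The effect does not rely on a resolved vibrational level. For an
arbitrary molecular spectrum, we adopt the golden-rule master
equation~\cite{Kirton2013}, which applies when vibrational
thermalization is faster than the optical dynamics. The molecule emits
into the cavity mode at a rate $R$ and reabsorbs from it at a rate
$R'$. The two rates contain the same matrix elements and differ only
in their Boltzmann weights. Thus $R'=Re^{-\Delta/k_BT}$, where $\Delta$
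is the red shift of the cavity from the free-energy gap of the two
electronic states~\cite{McCumber1964}. In a general network, the
photon density matrix $M$ obeys
\begin{equation}
\dot P_{\rm e}=-WP_{\rm e}+R'\bra aM\ket a,\qquad
\dot M=RP_{\rm e}\ket a\bra a-\tfrac{R'}2\{\ket a\bra a,M\},
\label{rates}
\end{equation}
with $W=R+\gamma$ and $\ket a=\ket{a(t)}$. We can repeat the comparison
argument with $1-\mu$ in place of $P_{\rm e}$ and $\mu$ times the
identity in place of $M$, where $\dot\mu=R(1-\mu)-R'\mu$ and
$\mu(0)=0$. The residuals $\gamma(1-\mu)$ and
$\dot\mu(1-\ket a\bra a)$ are positive. Hence, $M\le\mu$ and
\begin{equation}
p\le\frac{R}{R+R'}=\frac1{1+e^{-\Delta/k_BT}} .
\label{thermal}
\end{equation}
This bound is again approached by a lossless switched cavity for
$\gamma\to0$. In this regime a Stokes shift is therefore necessary for
$p>1/2$, while $1400~\rm cm^{-1}$ at 300~K lifts the ceiling to 0.998.

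For a single passive cavity, Eq.~(\ref{rates}) leads to
$G=N(t)e^{-(\kappa+R')\tau/2}$ and $\hat N=R/(s^2+Ss+D)$, where
$S=W+\kappa+R'$ and $D=\kappa R+\gamma(\kappa+R')$. It follows that
$\eta=\kappa_oR/D$, $\int N^2dt=R^2/2SD$, and
$I=D/[(\kappa+R')S]$. With $\ell=\kappa_i+R'$, the product is largest
at $\kappa_o=\sqrt{\ell(\ell+W)}$, where
\begin{equation}
\eta I=\frac{R}{\left(\sqrt{W+\ell}+\sqrt\ell\,\right)^2}.
\label{single}
\end{equation}
For $R'=R$ we recover the expression for $I$ in
Ref.~\cite{Grange2015}, and $\eta I$ cannot exceed
$(\sqrt2-1)^2=0.17$. On a Stokes line, the deficit $1-\eta I$ instead
falls as $\gamma/W+2\sqrt{\ell/W}$.

The square root stems from the abrupt onset of the wave packet, which
makes it sensitive to jitter. To soften the onset, we borrow the
cascaded geometry of Ref.~\cite{Choi2019} and replace the output
coupler by a second resonator. It is coupled to the first at a rate
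$J$ and decays into the output at $2J$. A photon placed in the first
cavity exits, without being reabsorbed, with an amplitude $\chi(t)$
that obeys $\ddot\chi+\beta\dot\chi+J\beta\chi=0$. Here
$\beta=J+\ell/2$, $\chi(0)=0$, and $|\dot\chi(0)|^2=2J^3$. The exit
probability is $\eta_1=\int|\chi|^2dt=J^2/\beta^2\ge1-\ell/J$. The
normalized autocorrelation $c(\tau)$ of $\chi$ satisfies the same
equation with $c(0)=1$ and $\dot c(0)=0$. Since $\dot c^2+J\beta c^2$
cannot grow, $1-c^2\le J\beta\tau^2$. The first emission occurs with
the probability density $Re^{-Wt}$, so that its contribution
$\rho_1\le\rho$ has
\begin{equation}
\Tr\rho_1^2=\left(\frac{R\eta_1}W\right)^2W\!\int_0^\infty e^{-W\tau}c^2\,d\tau
\ge\left(\frac{R\eta_1}W\right)^2\left(1-\frac{2J\beta}{W^2}\right).
\end{equation}
The molecule returns to $\ket{\rm e}$ with the probability
$q=RR'(1-\eta_1)/W\ell\le R'/J$, and $\eta=R\eta_1/[W(1-q)]$. From
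$\eta I\ge\Tr\rho_1^2/\eta$ we obtain
$1-\eta I\le\gamma/W+(\ell+R')/J+2J\beta/W^2$. The choice
$J=W(\epsilon/4)^{1/3}$ with $\epsilon=(\kappa_i+2R')/W$ gives
\begin{equation}
1-\eta I\le\gamma/W+2.4\,\epsilon^{2/3}+\epsilon^{4/3}.
\label{double}
\end{equation}

Within Eq.~(\ref{rates}), no time-independent passive network can
improve the exponent $2/3$, even for $R'=0$. The reason is an
uncertainty relation between dwell time and spectral width, akin to
that of Ref.~\cite{Gislason1985}. Let $A(t)$ be the amplitude for the
photon to be found in the first cavity, and $n(\omega)$ the normalized
spectrum of $\chi$. Power balance under a monochromatic drive requires
$2\,{\rm Re}\,\tilde A(\omega)\ge|\tilde\chi(\omega)|^2=2\pi\eta_1n(\omega)$,
where a tilde denotes the Fourier transform. Parseval's theorem and
$\eta\le\eta_1$ then give
$1-\eta\ge\kappa_i\int|A|^2dt\ge\frac\pi2\kappa_i\eta^2\int n^2d\omega$.
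On the other hand, the exponential jitter implies
\begin{equation}
\delta\equiv1-I=\iint n(\omega)\,n(\omega')\,
\frac{(\omega-\omega')^2}{W^2+(\omega-\omega')^2}\,d\omega\,d\omega' .
\end{equation}
For some $\omega'$, the integral over $\omega$ is at most $\delta$. By
Markov's inequality, the weight of $n$ at
$|\omega-\omega'|>2W\sqrt\delta$ is then at most $1/4+\delta$. For
$\delta\le1/4$, half of the weight thus lies in an interval of length
$4W\sqrt\delta$, so that $\int n^2d\omega\ge1/(16W\sqrt\delta)$. We
conclude that whenever $I\ge3/4$,
\begin{equation}
(1-\eta I)^{3/2}\ge(1-\eta)\sqrt{1-I}\ge\frac{\pi\eta^2\kappa_i}{32W},
\end{equation}
which matches Eq.~(\ref{double}) in its dependence on $\kappa_i/W$.

The results presented here are theoretical, and their realization
requires $R\gg\gamma,\kappa_i$ as well as an excitation step shorter
than $1/R$. As an estimate, we consider a dye of unit quantum yield at
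room temperature. We assume that its Stokes band lies
$1400~\rm cm^{-1}$ below the origin, carries one third of the
fluorescence, and has a relative width of 6\%. The Purcell formula,
with the quality factor and weight of this band, gives
$R/\gamma\approx0.4\lambda^3/V$ for an aligned dipole, where $\lambda$
is the wavelength in the medium. The scanning cavity of
Ref.~\cite{Toninelli2010}, with a volume of 70 cubic wavelengths, thus
has $R\ll\gamma$ and could only serve as the tunable second resonator.
A volume of $10^{-3}\lambda^3$, which has been demonstrated in silicon
with $Q\sim10^5$~\cite{Hu2018}, would provide $R\approx400\gamma$. For
a lifetime of 4~ns and $Q_i=10^6$ at 880~nm, Eq.~(\ref{single}) then
predicts $\eta I\approx0.74$, compared with at most 0.17 for one such
cavity on the 0-0 band. We are not aware of a resonator that yet
combines these values at dye wavelengths. The remaining obstacle is,
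however, one of cavity loss, and it can be overcome without narrowing
the molecular line or making the coupling exceed its width.

\end{document}
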